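\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\ep{\varepsilon}
\def\real{{\mathbb R}}
\def\HH{{\mathcal H}}

\begin{document}
\title[Convex contact sets in lower dimensional obstacle problems]
{A balancing formula and the structure of convex contact sets in lower dimensional obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a balancing formula satisfied by every homogeneous solution of the thin obstacle problem, and use it to show that a convex contact cone with interior points is a half-space or the whole thin space, in every dimension and at every frequency. Consequently, if the contact set of a solution is convex and has interior points, or if its complement is convex, the entire free boundary is $C^1$ and all blow-ups are unique, degenerate points included.
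\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the free boundary of the thin obstacle problem at its degenerate points. In its model form the problem is the following.
\begin{quote}
Find a function $u$ in a half ball of $\real^n$, $n\ge3$, such that:
\begin{itemize}
\item[a)] $u$ is harmonic inside.
\item[b)] On the flat face, $u$ and its exterior normal derivative are nonnegative, and at each point one of them vanishes.
\end{itemize}
\end{quote}
It describes the frictionless contact of an elastic body with a support, and the flow through a semipermeable membrane (see \cite{PSU}, \cite{F1}).

Athanasopoulos, Caffarelli and Salsa \cite{ACS} attached a frequency $\mu\ge\frac32$ to each free boundary point. When $\mu<2$ they showed that the contact set of a blow-up is a convex cone, then that this cone is a half-space, and finally that the free boundary is $C^{1,\alpha}$ nearby. The free boundary is now known to be rectifiable \cite{FoS2} (see also \cite{FSe}), and blow-ups are classified and unique when $\mu$ is an integer (\cite{GP}, \cite{CSV}, \cite{FRS}, \cite{SY1}; see also \cite{F2}). Much less is known at the other frequencies. Savin and Yu \cite{SY2} treated the half-space profiles of frequency $\frac72$ in $\real^3$. Franceschini and Savin \cite{FrS2} found profiles in $\real^3$ whose contact set is a union of several sectors, so that conical singularities do occur.

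One must therefore ask which cones can be contact sets. We give a restriction that holds in every dimension and at every frequency: the tensor $\nu\otimes x$, where $\nu$ is the normal to the contact cone, has mean zero on the regular free boundary with respect to a natural positive weight (Theorem~\ref{thm:bal}). Applying the same argument to high derivatives of the solution, we remove the hypothesis $\mu<2$ from the step ``convex implies half-space'' (Theorem~\ref{thm:cone}). It follows that the boundary of a convex contact set with interior points is $C^1$ everywhere. At each of its points the frequency has the form $2m-\frac12$, and the blow-up is unique and is reached at a power rate (Theorem~\ref{thm:main}). More generally, a Lipschitz free boundary is differentiable wherever a ball touches it (Theorem~\ref{thm:lip}).

When $n=3$, homogeneous solutions give rise to critical $\mathbb Z/2$ eigensections on $S^2$. For these, Taubes and Wu \cite{TW} analyzed the case of two branch points, and Chen and He \cite{CH} found algebraic relations among the leading coefficients which restrict the position of the branch points. Our results on cones for $n=3$ should be regarded as a version of theirs. As far as we know, the results for $n\ge4$ are new.

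We fall short of a classification of all profiles and of uniqueness at every free boundary point: apart from Theorem~\ref{thm:bal}, our theorems have a geometric hypothesis. We also do not know whether every Lipschitz contact cone is a half-space when $n\ge4$. We take the obstacle to be zero. A real analytic obstacle is reduced to this case by subtracting its even harmonic extension.

\section{Description of the problem and known results}

We write $x=(x',x_n)=(x'',x_{n-1},x_n)$ and $\Pi=\{x_n=0\}$. Interiors and boundaries of subsets of $\Pi$ are taken relative to $\Pi$. A \emph{solution}, in a ball centered on $\Pi$ or in $\real^n$, is a continuous superharmonic function $u\not\equiv0$ which is even in $x_n$, nonnegative on $\Pi$, and harmonic outside the contact set $\Lambda(u)=\Pi\cap\{u=0\}$. The free boundary is $F(u)=\partial\Lambda(u)$. If $u$ and $\tilde u$ are solutions, then $|u|$ and $|u-\tilde u|$ are subharmonic.

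Put $\sigma_u=-u_{x_n}(x',0+)\ge0$, so that $-\Delta u=2\sigma_u\,\HH^{n-1}|_\Pi$, and let $K(u)$ be the support of $\sigma_u$. By unique continuation, $K(u)$ is the closure of the interior of $\Lambda(u)$. In particular $\partial K(u)\subset F(u)$.

By a \emph{subgraph} we mean a set $\Pi\cap\{x_{n-1}\le f(x'')\}$ with $f$ Lipschitz. Suppose that $u_k\to u\not\equiv0$, and that the sets $K(u_k)$ are the subgraphs of uniformly Lipschitz functions $f_k\to f$. Then $K(u)$ is the subgraph of $f$, because $u$ vanishes on this subgraph and is harmonic outside it.

For a unit vector $\nu\in\Pi$ we set
$$U^\nu_\kappa(x)=\Re\,(x\cdot\nu+i|x_n|)^\kappa .$$
We shall use the following results.

\medskip\noindent
(A) \emph{Regularity} (\cite{AC}, \cite{PSU}). For a solution in $B_1$,
$$\|u\|_{C^{1,1/2}(B_{1/2}^+)}+\|u\|_{H^2(B^+_{1/2})}\le C\|u\|_{L^2(B_1)} .$$

\medskip\noindent
(B) \emph{Frequency} (\cite{ACS}). For $y\in F(u)$, let $\varphi_y(r)$ be the mean of $u^2$ on $\partial B_r(y)$. The function
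$$D_r(u,y)=\frac{r\int_{B_r(y)}|\nabla u|^2}{\int_{\partial B_r(y)}u^2}=\frac{r\varphi_y'(r)}{2\varphi_y(r)}$$
is nondecreasing, and it is constant only if $u$ is homogeneous about $y$. Its limit $\mu(y)$ at $r=0$ is upper semicontinuous, jointly in $u$ and $y$. If $\kappa\le\mu(y)$, then $r^{-2\kappa}\varphi_y(r)$ is nondecreasing, and
\begin{equation}\label{eq:growth}
\sup_{B_r(y)}|u|\le Cr^\kappa
\end{equation}
with $C$ locally uniform in $y$. Also $\varphi_y(r)\ge c_\ep r^{2\mu(y)+\ep}$ for small $r$ and each $\ep>0$. As $r\to0$, subsequences of $u(y+rx)/\varphi_y(r)^{1/2}$ converge to homogeneous solutions of degree $\mu(y)$, the \emph{profiles} at $y$.

\medskip\noindent
(C) \emph{Homogeneous solutions} (\cite{FoS2}, \cite{W}, \cite{FrS1}). A homogeneous solution of degree $\mu$ is invariant under translation along any $y$ with $\mu(y)\ge\mu$. If it is invariant along an $(n-2)$-dimensional subspace of $\Pi$, and $K(u)\ne\emptyset,\Pi$, then it is a positive multiple of some $U^\nu_{2m-1/2}$, where $m\ge1$ is an integer. For any solution, the free boundary points at which no profile is invariant along a $(k+1)$-dimensional subspace of $\Pi$ form a set of Hausdorff dimension at most $k$. No frequency lies in an interval $(2k,2k+1)$ with $k$ an integer.

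\medskip\noindent
(D) \emph{Regular points} (\cite{ACS}, \cite{FoS1}, \cite{FoS2}). The set $F(u)$ has locally finite $\HH^{n-2}$ measure. The set $R(u)$ of its points with $\mu<2$ is relatively open. Near $y\in R(u)$, the contact set is a $C^{1,\alpha}$ subgraph in suitable coordinates, with outer normal $\nu(y)$, and
\begin{equation}\label{eq:reg}
r^{-3/2}u(y+rx)\longrightarrow c(y)\,U^{\nu(y)}_{3/2}(x),\qquad c(y)>0 .
\end{equation}

\medskip\noindent
(E) \emph{The flat slit} (\cite[Theorem 4.5]{DS}). Let $H=\Pi\cap\{x\cdot\nu\le0\}$ and $\rho=\dist(x,\partial H)$. Call $w$ \emph{$H$-harmonic} if it is continuous, even in $x_n$, zero on $H$ and harmonic outside $H$. Suppose $w$ is $H$-harmonic in $B_1$ and $|w|\le1$. Its derivatives along $\partial H$ are then $H$-harmonic, with the usual interior bounds. For each $k$ there is a polynomial $P$ of degree at most $k$, with coefficients bounded by $C(n,k)$, such that
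$$|w-U^\nu_{1/2}P(x',\rho)|\le C(n,k)\,|x|^{k+1}U^\nu_{1/2}\qquad\text{in }B_{1/2}.$$

\medskip
We note two consequences of (E). First, a nonzero homogeneous $H$-harmonic function has degree $k+\frac12$ for some integer $k\ge0$, and on $H$
\begin{equation}\label{eq:poly}
\sigma_w=\rho^{-1/2}q(x'),
\end{equation}
where $q\not\equiv0$ is a homogeneous polynomial of degree $k$. Second, if $u$ is both a solution and $H$-harmonic in $B_1$, and $\tau\in\partial H$ is a unit vector, then
\begin{equation}\label{eq:flat}
|D_\tau^ju|\le C(n,j)\,\rho^{3/2}\sup_{B_1}|u|\qquad\text{in }B_{1/4}.
\end{equation}
Indeed, by (A) the coefficient of $U_{1/2}^\nu$ in the expansion of $u$ vanishes at every point of $\partial H$. This coefficient depends linearly and continuously on the function. So it vanishes for difference quotients along $\tau$, and for their limits. Now apply (E) to $D^j_\tau u$ with $k=0$.

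The idea of the paper can be seen in the plane. Hans Lewy observed that $u_xu_y$ has zero boundary values on $y=0$ (see \cite{ACS}). Take one more derivative, for $u=\Re\zeta^{3/2}$ with $\zeta=x+iy$:
\begin{equation}\label{eq:poisson}
u_{xy}u_{yy}=\frac9{32}\,\Im\frac1\zeta=-\frac9{32}\,\frac{y}{x^2+y^2}.
\end{equation}
The boundary value is now a Dirac mass at the free boundary, and its sign records on which side the contact set lies. We shall realize a quantity of this type as the flux of a divergence free field whose total flux must vanish.

\section{Balancing formulas}

In this section $K\subset\Pi$ is a closed cone with $\partial K\ne\emptyset$, $\delta(x)=\dist(x,\partial K)$, and $A=\{1<|x|<2\}$. We consider a continuous function $v$ on $\real^n\setminus\{0\}$ which is even in $x_n$, homogeneous of degree $\gamma$, zero on $K$ and harmonic outside $K$. We assume that
\begin{equation}\label{eq:32}
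|v|\le C\delta^{3/2}\qquad\text{on each compact subset of }\real^n\setminus\{0\}.
\end{equation}
No sign condition is imposed on $v$. Subscripts on functions denote derivatives.

If $x_n>0$, then $\Pi\cap B_{\delta(x)}(x)$ lies either inside $K$ or outside $K$. So $v$ continues harmonically from the upper half-space to this ball, by odd or even reflection. Hence, in $A^+=A\cap\{x_n>0\}$ and for $a\in\Pi$,
\begin{equation}\label{eq:der}
|D^kv|\le C_k\,\delta^{3/2-k},\qquad |v_{an}v_{nn}|\le C\,x_n\,\delta^{-2}.
\end{equation}
The second bound follows from the first, because at each point of $\Pi\setminus\partial K$ one of the two factors vanishes.

Fix $a,b\in\Pi$, put $\omega=|x|^{4-n-2\gamma}$, and define for $x_n>0$
$$g=\omega\,v_n,\qquad w=(b\cdot x)\,v_n-x_n\,v_b .$$
Both functions are harmonic: $g$ is the Kelvin transform of $v_n$, and $w$ is a rotational derivative of $v$. Their degrees are $3-n-\gamma$ and $\gamma$. Therefore the field
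$$X=g_a\nabla w+w_a\nabla g-(\nabla g\cdot\nabla w)\,a$$
is divergence free and homogeneous of degree $1-n$, \emph{whatever the value of} $\gamma$. For a Lipschitz function $\psi$ with compact support in $A$, we set
\begin{equation}\label{eq:flux}
I_\ep(\psi)=\int_{\{x_n=\ep\}}\psi\,X\cdot e_n\,dx'=-\int_{\{x_n>\ep\}}\nabla\psi\cdot X\,dx .
\end{equation}

\begin{lem}\label{lem:flux}
{\rm (a)} If $D^2v\in L^2(A^+)$ and $\psi$ is radial, then $I_\ep(\psi)\to0$ as $\ep\to0$.

{\rm (b)} Suppose that $K$ is a subgraph, with outer normal $\nu$, in a neighborhood of the support of $\psi$. Suppose also that, for $\HH^{n-2}$-a.e.\ $y\in\partial K$ in this neighborhood with $b\cdot y\ne0$,
\begin{equation}\label{eq:exp}
r^{-3/2}v(y+rx)\longrightarrow c(y)\,U_{3/2}^{\nu(y)}(x)
\end{equation}
locally uniformly in $\{x_n>0\}$, for some $c(y)\in\real$. Then
$$\lim_{\ep\to0}I_\ep(\psi)=-\frac{9\pi}{16}\int_{\partial K\cap\{b\cdot y\neq0\}}\psi\,\omega\,c^2\,(a\cdot\nu)(b\cdot y)\,d\HH^{n-2}(y).$$
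\end{lem}

\begin{proof}
(a) Here $X\in L^1(A^+)$. If $\psi=\eta(|x|)$, the last integral in \eqref{eq:flux} tends to
$$\int_1^2\eta'(r)\,dr\int_{\partial B_1\cap\{x_n>0\}}X(\theta)\cdot\theta\,d\theta=0 .$$

(b) We have
$$X\cdot e_n=g_aw_n+w_ag_n=2\omega\,(b\cdot x)\,v_{an}v_{nn}+E,$$
where, by \eqref{eq:der} and $x_n\le\delta$,
$$|E|\le C\big(|\nabla v|+x_n|D^2v|\big)\big(|\nabla v|+|D^2v|\big)\le C .$$
In the interior of $K$ we have $v=v_{nn}=0$, and so $g_n=w_n=0$. On $\Pi\setminus K$ we have $v_n=0$, and so $g=w=0$. Thus both $X\cdot e_n$ and $v_{an}v_{nn}$ vanish on $\Pi\setminus\partial K$. The same holds for $E$, which therefore contributes nothing in the limit, by dominated convergence.

In the main term we write
$$x=y+\ep(te_{n-1}+e_n),\qquad y=(x'',f(x''),0),\qquad dx'=\ep\,dx''dt .$$
On the support of $\psi$ we have $\delta(x)\ge\ep(1+|t|)/C$. So \eqref{eq:der} gives $\ep|v_{an}v_{nn}|\le C/(1+t^2)$, and we may pass to the limit under the integral. Where $b\cdot y=0$, the integrand tends to zero because of the factor $b\cdot x$. At almost every other $y$, \eqref{eq:exp} and \eqref{eq:poisson} give
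$$\ep\,v_{an}v_{nn}\longrightarrow-\frac9{32}\,\frac{c^2\,(a\cdot\nu)}{1+t^2(\nu\cdot e_{n-1})^2}.$$
It remains to integrate in $t$ and to use $dx''=(\nu\cdot e_{n-1})\,d\HH^{n-2}$.
\end{proof}

\begin{thm}[Balancing formula]\label{thm:bal}
Let $u$ be a homogeneous solution of any degree, and let $c$ and $\nu$ be as in \eqref{eq:reg}. Then, for all $a,b\in\Pi$,
$$\int_{R(u)\cap\partial B_1}c(y)^2\,\big(a\cdot\nu(y)\big)\,(b\cdot y)\,d\HH^{n-3}(y)=0 .$$
\end{thm}

\begin{proof}
We may assume $R(u)\ne\emptyset$. Take $v=u$ and $K=K(u)$. Then \eqref{eq:32} holds by \eqref{eq:growth}, and $D^2u\in L^2(A^+)$ by (A). Let $\psi\ge0$ be radial and not identically zero.

The set $\Sigma=\partial K\setminus R(u)$ is closed, and $\mu\ge2$ on it. Let $0\le\chi_s\le1$ equal $1$ within distance $s$ of $\Sigma$ and vanish beyond distance $2s$, with $|\nabla\chi_s|\le C/s$. Since $\HH^{n-1}(\Sigma)=0$, the support of $\psi\chi_s$ is covered by $o(s^{1-n})$ balls of radius $4s$ centered on $\Sigma$. By \eqref{eq:growth} and (A), the integral of $|\nabla u|^2+|D^2u|^2$ over the upper half of each ball is at most $Cs^n$. So \eqref{eq:flux} shows that
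$$\sup_{\ep>0}|I_\ep(\psi\chi_s)|\longrightarrow0\qquad\text{as }s\to0 .$$

The support of $\psi(1-\chi_s)$ meets $\partial K$ only at regular points. We apply Lemma~\ref{lem:flux}(b) to it through a partition of unity; pieces supported away from $\partial K$ give no contribution. Comparing with Lemma~\ref{lem:flux}(a) and letting $s\to0$, we get
$$\int_{R(u)}\psi\,\omega\,c^2\,(a\cdot\nu)(b\cdot y)\,d\HH^{n-2}=0 .$$
Here we used that $c$ is locally bounded and that $R(u)$ has locally finite measure. The function multiplying $\psi$ is homogeneous, so polar coordinates give the result.
\end{proof}

\section{Limiting profiles}

Theorem~\ref{thm:bal} only sees regular points, and a free boundary may have none, as $U^\nu_{7/2}$ shows. For this reason we shall apply Lemma~\ref{lem:flux} to a derivative of $u$. The next lemma selects its order.

\begin{lem}\label{lem:least}
Let $u$ be a solution in $\real^n$ such that $K=K(u)$ is a subgraph, and let $G\subset\partial K$ be nonempty and relatively open. There is a number $\kappa$ of the form $2m-\frac12$ such that:
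\begin{itemize}
\item[(i)] $\mu\ge\kappa$ on $\overline G$.
\item[(ii)] At each $y\in G$ where the graph is differentiable,
$$r^{-\kappa}u(y+rx)\longrightarrow\theta(y)\,U_\kappa^{\nu(y)}(x)$$
for some $\theta(y)\ge0$.
\item[(iii)] On some nonempty relatively open subset of $G$, the graph is $C^1$ and $\theta>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $u_0$ is a profile at a point of $\partial K$, then $K(u_0)$ is a subgraph. By (C), the points with frequency of the form $2m-\frac12$ are therefore dense in $G$. Let $\kappa$ be the least of these frequencies. Upper semicontinuity gives (i).

For the other two statements we need the following claim.
\begin{quote}
Let $y\in G$ have frequency $\kappa$, and let $G\ni y_k\to y$ and $r_k\to0$. Then a subsequence of $u(y_k+r_kx)/\varphi_{y_k}(r_k)^{1/2}$ converges to a positive multiple of some $U^\nu_\kappa$ with $\nu\cdot e_{n-1}>0$.
\end{quote}
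For fixed $t,s>0$ and large $k$ we have $\kappa\le D_{tr_k}(u,y_k)\le D_s(u,y_k)$. Let $k\to\infty$ and then $s\to0$. We see that a subsequence converges to a solution $u_0$ of constant frequency $\kappa$, which is thus homogeneous. The set $K(u_0)$ is a subgraph. Each point of its boundary is a limit of rescaled points of $G$, and so has frequency at least $\kappa$. By (C), $u_0$ is invariant along the span of $\partial K(u_0)$, which has dimension at least $n-2$. The claim follows from (C).

(ii) The limit of $r^{-2\kappa}\varphi_y(r)$ exists by (B). If it is zero, take $\theta(y)=0$. Otherwise $\mu(y)=\kappa$, and the claim applies with $y_k=y$. The vector $\nu$ must then be the normal at $y$, and the multiple is fixed by the value of the limit.

(iii) Choose $y_0\in G$ with $\mu(y_0)=\kappa$. Put $j=\kappa-\frac32$ and $z=D^j_{e_{n-1}}u$. Near $y_0$ we have $|u|\le C\delta^\kappa$ by \eqref{eq:growth}, where $\delta=\dist(\cdot,\partial K)$. Reflection gives $|z|\le C\delta^{3/2}$ and $|\nabla z|\le C\delta^{1/2}$. Thus, near $y_0$, the function $z$ is $C^1$ up to $\Pi$ from above, zero on $K$, and harmonic outside $K$.

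We show that, near $y_0$,
\begin{equation}\label{eq:signs}
z>0\ \text{ on }\Pi\setminus K,\qquad \sigma_z>0\ \text{ in the interior of }K .
\end{equation}
Suppose this fails at points $x^k\to y_0$. Let $y_k\in\partial K$ be nearest to $x^k$, and apply the claim with $r_k=|x^k-y_k|$. The rescaled points $(x^k-y_k)/r_k$ stay at distance $1$ from the rescaled $\partial K$. Near them, therefore, all derivatives converge in the closed upper half-space. But $D^j_{e_{n-1}}U^\nu_\kappa$ is a positive multiple of $U^\nu_{3/2}$, which satisfies the strict inequalities \eqref{eq:signs}. This is a contradiction.

So $z$ is itself a solution near $y_0$, with contact set $K$. By the claim and (B),
$$\sup_{B_r(y_0)}|z|\ge C^{-1}r^{-j}\varphi_{y_0}(r)^{1/2}\ge r^{7/4}$$
for small $r$, and hence $y_0\in R(z)$. By (D), the graph is $C^1$ near $y_0$, and at each of its points $y$ close to $y_0$ the limit of $r^{-3/2}z(y+rx)$ is not zero. By (ii) this limit is $\theta(y)D^j_{e_{n-1}}U_\kappa^{\nu(y)}$. Hence $\theta(y)>0$.
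\end{proof}

\begin{thm}\label{thm:cone}
Let $u$ be a homogeneous solution of degree $\mu$ such that $K=K(u)$ is a subgraph. Suppose that $b\cdot y\ge0$ on $\partial K$ for some unit vector $b\in\Pi$. Then $K$ is a half-space of $\Pi$, and $\mu=2m-\frac12$ for some integer $m\ge1$.

In particular, the conclusion holds whenever $K\ne\emptyset,\Pi$ and either $K$ or $\Pi\setminus K$ is convex.
\end{thm}

\begin{proof}
Suppose that $G=\partial K\cap\{b\cdot y>0\}$ is not empty. Take $\kappa$ from Lemma~\ref{lem:least} and put $j=\kappa-\frac12$. Choose $y_0$ in the open set of part (iii). By homogeneity we may take $y_0\in A$.

Since $K$ is a cone, $\nu(y_0)\cdot y_0=0$, while $b\cdot y_0>0$. So $\nu(y_0)$ is not parallel to $b$, and there is a unit vector $\tau\in\Pi$ with
$$\tau\cdot b=0,\qquad\tau\cdot\nu(y_0)\ne0 .$$
We set $v=D^j_\tau u$ outside $\partial K$, and $v=0$ on $\partial K$.

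Let us check \eqref{eq:32}. This needs care, because the frequency may be less than $\kappa$ on $\partial K\setminus\overline G$. Let $x$ lie in a bounded set, and write $d=\dist(x,\overline G)$ and $\delta=\delta(x)$. By \eqref{eq:growth}, $|u|\le Cd^\kappa$ in $B_d(x)$.

If $\delta\ge d/8$, reflection gives $|v(x)|\le Cd^{\kappa-j}\le C\delta^{3/2}$.

If $\delta<d/8$, let $y\in\partial K$ be nearest to $x$. The ball $B_{d/2}(y)$ misses $\overline G$, so within this ball $\partial K$ is contained in $b^\perp$. Since $K$ is a subgraph, it coincides there with a half-space bounded by $\Pi\cap b^\perp$. The vector $\tau$ is parallel to the edge, so \eqref{eq:flat} gives
$$|v(x)|\le Cd^{\kappa-j}(\delta/d)^{3/2}=C\delta^{3/2}.$$

Thus Section~3 applies to $v$. We have $|D^2v|^2\le C/\delta$, which is integrable because $\partial K$ is a Lipschitz graph of codimension two in $\real^n$. By Lemma~\ref{lem:least}(ii), the limit \eqref{eq:exp} exists a.e.\ on $G$, with
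$$c=C_\kappa\,\theta\,(\tau\cdot\nu)^j,\qquad C_\kappa>0 .$$
Take $a=e_{n-1}$ and a radial $\psi\ge0$ with $\psi(y_0)>0$. The two parts of Lemma~\ref{lem:flux} give
$$\int_G\psi\,\omega\,c^2\,(\nu\cdot e_{n-1})\,(b\cdot y)\,d\HH^{n-2}=0 .$$
Every factor is nonnegative, and all of them are positive near $y_0$. This is a contradiction.

Hence $\partial K\subset b^\perp$, and $K$ is a half-space. By (E), $\mu-\frac12$ is an integer, and by the last statement in (C) it is odd.

Finally, if $K\ne\emptyset,\Pi$, then both $K$ and $\Pi\setminus K$ have interior points. If one of them is convex, then $K$ is a subgraph in suitable coordinates, and a supporting hyperplane provides $b$.
\end{proof}

The method also excludes many cones which have no supporting hyperplane. If $K(u)$ is any conical subgraph, take $G=\partial K$ and $v=D^j_{e_{n-1}}u$, and use Lemma~\ref{lem:flux} for all $a,b$. It follows that no linear map $M$ of $\Pi$ satisfies $\nu\cdot My>0$ a.e.\ on $\partial K$. For instance, $M=-e_1\otimes e_1$ rules out the saddle $x_{n-1}=(x_1^2-x_2^2)/|x''|$ when $n\ge4$.

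\section{Uniqueness of the profile ($\mu=2m-\frac12$)}

Let $0\in F(u)$, and let $\mathcal D$ be an open ball of $\Pi$ with $0\in\partial\mathcal D$. We say that $\mathcal D$ \emph{touches from inside} if $\mathcal D\subset\Lambda(u)$, and \emph{from outside} if $\mathcal D\cap K(u)=\emptyset$. We write $u_r(x)=r^{-\mu}u(rx)$, where $\mu=\mu(0)$. No Lipschitz hypothesis is needed in this section.

\begin{thm}\label{thm:unique}
Suppose that $\mu=2m-\frac12$ and that a ball touches at $0$ from either side. Then, as $r\to0$, $u_r$ converges to a homogeneous solution $u_0\not\equiv0$, and $K(u_0)$ is a half-space whose edge is tangent to the ball. If the ball touches from outside, then for every $\alpha<1$ and all small $r$
\begin{equation}\label{eq:rate}
\sup_{B_1}|u_r-u_0|\le C_\alpha r^\alpha .
\end{equation}
\end{thm}

The proof adapts three known arguments. The identification of the profiles is taken from \cite{SY2}, the monotone moments follow \cite{GP} and \cite{FRS}, and the competitor is of the type used in \cite{CSV} and \cite{CV}.

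\begin{proof}
Make a Kelvin transform in the sphere through $0$ whose center is the point of $\partial\mathcal D$ opposite to $0$. This gives a solution near $0$ with the same order of vanishing, hence with the same frequency, and it turns $\mathcal D$ into a half-space. Since $|\nabla u|\le C|x|^{\mu-1}$, it changes $u_r$ only by a fixed reflection, a constant factor and an error $O(r)$. We may therefore assume that, near $0$, one of the following holds with $H=\Pi\cap\{x\cdot\nu\le0\}$:
$$\Lambda(u)\supset H\quad\text{(inside)},\qquad K(u)\subset H\quad\text{(outside)}.$$

Let $p$ be a homogeneous solution of degree $\mu$ with $K(p)=H$, and put $M_p(r)=\int_{\partial B_1}u_r\,p$. Green's formula gives
\begin{equation}\label{eq:green}
rM_p'(r)=2\int_{\Pi\cap B_1}\big(u_r\,\sigma_p-p\,\sigma_{u_r}\big).
\end{equation}
Both products are nonnegative. The first vanishes in the inside case, and the second in the outside case.

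A profile $u_0$ satisfies the same inclusion as $u$. Apply \eqref{eq:green} to $u_0$, with $p=U^\nu_\mu$. The left side is zero, so both products vanish. Since $p>0$ on $\Pi\setminus H$ and $\sigma_p>0$ in the interior of $H$, we obtain $K(u_0)=H$ for every profile.

\subsection*{The inside case}
Each $M_p$ is bounded and nonincreasing for small $r$, so it has a limit at $r=0$. If $p$ is a profile, then $M_p(r)>0$ for some arbitrarily small $r$, and this limit is positive. Hence every limit of $u_r$ along a sequence is nonzero, and is a multiple of a profile. If $p_1$ and $p_2$ are two such limits, then $\int_{\partial B_1}(p_1-p_2)\,p=0$ for $p=p_1$ and for $p=p_2$. So $p_1=p_2$.

\subsection*{The outside case}
Fix $0<\alpha<1$. Set $N=n-2+2\mu$ and
$$W(w)=\int_{B_1}|\nabla w|^2-\mu\int_{\partial B_1}w^2,\qquad
Q(h)=\int_{\partial B_1}\big(|\nabla_\theta h|^2-\mu(\mu+n-2)h^2\big).$$
Let $z_r$ be the $\mu$-homogeneous extension of $u_r|_{\partial B_1}$. We have $W(u_r)\ge0$ by (B). The Weiss formula (\cite{GP}, \cite{CSV}) reads
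\begin{equation}\label{eq:weiss}
r\frac d{dr}W(u_r)=2\int_{\partial B_1}\big(r\,\partial_ru_r\big)^2=2N\big(W(z_r)-W(u_r)\big).
\end{equation}

On $\partial B_1$ write $u_r=P+h$, where $P$ is the $L^2$ projection on the span of the homogeneous $H$-harmonic functions of degree at most $\mu$. Then $Q(P)\le0$. We claim that for small $r$
\begin{equation}\label{eq:gap}
Q(h)\ge\alpha(N+\alpha)\int_{\partial B_1}h^2 .
\end{equation}
Suppose this fails along $r_k\to0$. After normalization in $L^2$, a subsequence of the corresponding $h_k$ converges weakly in $H^1$ to a function $h_0$ of norm $1$ with $Q(h_0)\le\alpha(N+\alpha)$. This function is even in $x_n$ and orthogonal to the span above. We may assume that the normalized $u_{r_k}$ converge to a profile, in $C^1$ up to $\Pi$. For this profile $\sigma>0$ a.e.\ on $H\cap\partial B_1$, by \eqref{eq:poly}. At each such point $u_{r_k}$, and with it $h_k$, vanishes for large $k$. So $h_0$ has zero trace on $H$. By (E), the next degree after $\mu$ is at least $\mu+1$, and the eigenfunction expansion on $\partial B_1\setminus H$ gives $Q(h_0)\ge N+1$. This contradiction proves \eqref{eq:gap}.

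Consider the competitor
$$\zeta(x)=|x|^\mu P(x/|x|)+|x|^{\mu+\alpha}h(x/|x|).$$
It agrees with $u_r$ on $\partial B_1$. It is nonnegative on $H$, where $P=0$. Since $\sigma_{u_r}$ is supported in $H$,
$$\int_{B_1}\nabla u_r\cdot\nabla(\zeta-u_r)=2\int_{\Pi\cap B_1}\sigma_{u_r}\,\zeta\ge0,$$
and therefore $W(u_r)\le W(\zeta)$. Computing in polar coordinates, and then using $Q(P)\le0$ and \eqref{eq:gap}, we find
\begin{align*}
W(\zeta)&=\frac{Q(P)}N+\frac{2Q(P,h)}{N+\alpha}+\frac{Q(h)+\alpha^2\int_{\partial B_1}h^2}{N+2\alpha}\\
&\le\frac{Q(P+h)}{N+\alpha}=\frac N{N+\alpha}\,W(z_r).
\end{align*}
Now \eqref{eq:weiss} gives $r\frac d{dr}W(u_r)\ge2\alpha W(u_r)$, so that $W(u_r)\le Cr^{2\alpha}$. By the first equality in \eqref{eq:weiss} and the Schwarz inequality,
$$\|u_r-u_s\|_{L^2(\partial B_1)}\le Cr^\alpha\qquad\text{for }r/2\le s\le r .$$
Summing over dyadic intervals, we obtain a limit $u_0$, reached at this rate. It is not zero, by the lower bound for $\varphi_0$ in (B). Since $|u_r-u_0|$ is subharmonic, \eqref{eq:rate} follows.
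\end{proof}

\section{The $C^1$ regularity of the free boundary}

We can now state the main result. It makes no assumption on the frequency.

\begin{thm}\label{thm:main}
Let $u$ be a solution in $B_1\subset\real^n$, $n\ge3$. Suppose that either
\begin{itemize}
\item[(1)] $\Lambda(u)$ is convex and has interior points, or
\item[(2)] $\Pi\cap\{u>0\}$ is convex.
\end{itemize}
Then $F(u)$ is an $(n-2)$-dimensional surface of class $C^1$. At each $y\in F(u)$ the frequency has the form $\mu=2m-\frac12$, and $r^{-\mu}u(y+rx)$ converges to a homogeneous solution $u_0$ for which $K(u_0)$ is a half-space.

In case {\rm (1)} the convergence has rate $O(r^\alpha)$ for every $\alpha<1$. Moreover, $F(u)\cap B_r(y)$ lies within distance $O(r^{1+\beta})$ of the tangent plane at $y$, for every $\beta<1/(2m-1)$.
\end{thm}

The constants in the last two bounds may depend on $y$. The theorem follows from a pointwise statement about Lipschitz free boundaries.

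\begin{thm}\label{thm:lip}
Let $u$ be a solution such that, near $0\in\partial K(u)$, the set $K(u)$ is the subgraph of a Lipschitz function $f$.
\begin{itemize}
\item[(a)] If a ball touches at $0$ from either side, then $\mu(0)$ has the form $2m-\frac12$, Theorem~\ref{thm:unique} applies, and $f$ is differentiable at $0$.
\item[(b)] If the ball touches from outside, then for every $\beta<1/(2m-1)$
$$f(x'')=\nabla f(0)\cdot x''+O(|x''|^{1+\beta}).$$
\item[(c)] Without any touching ball, the frequency has the form $2m-\frac12$ at every point of the graph near $0$ if $n=3$, and outside a set of Hausdorff dimension at most $n-4$ if $n\ge4$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $u_0$ be a profile at $0$. Then $K(u_0)$ is a subgraph. The rescaled balls increase to an open half-space, and this half-space misses $\partial K(u_0)$. Theorem~\ref{thm:cone} gives $\mu=2m-\frac12$. By Theorem~\ref{thm:unique}, all the limits of $f(rx'')/r$ equal one linear function. So $f$ is differentiable at $0$.

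\medskip
(b) Let $u_0$ be the limit of $u_r$, with $K(u_0)=H=\Pi\cap\{x\cdot\nu\le0\}$. The touching ball gives $y\cdot\nu\le C|y|^2$ on $\partial K(u)$ near $0$. It remains to estimate
$$\lambda(r)=\max\big\{-y\cdot\nu:\ y\in\partial K(u_r)\cap\overline B_1\big\},$$
which tends to zero by (a). Let $s=\lambda(r/8)/8\le\lambda(r)$, and suppose $s>0$. There is a point $y\in\partial K(u_r)\cap\overline B_{1/8}$ with $y\cdot\nu=-s$.

Let $B$ be the ball with center $y+\frac s2e_{n-1}$ and radius $c_0s$. If $c_0$ is small, depending on the Lipschitz constant, then $u_r$ is harmonic in $B$, and $-2s<x\cdot\nu<0$ in $B$. The polynomial $q$ in \eqref{eq:poly} has degree $\mu-\frac12$. By equivalence of norms on polynomials, the mean of $|q|$ on any ball of $\Pi$ of radius $c_0s/2$ is at least $s^{\mu-1/2}/C$. Testing $\Delta(u_r-u_0)$ against a standard cut-off function $\chi$ for $B$, we get
$$s^{n-2+\mu}\le C\int_\Pi\chi\,\sigma_{u_0}\le Cs^{n-2}\sup_B|u_r-u_0| .$$

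On the other hand, $|u_r-u_0|$ is subharmonic in $B_1$, it is bounded by $Cr^\alpha$, and it vanishes on $\Pi\cap\{x\cdot\nu\le-\lambda(r)\}$. The ball $B$ lies within distance $C\lambda(r)$ of the edge of this half-space. The maximum principle and (E) give
$$\sup_B|u_r-u_0|\le Cr^\alpha\lambda(r)^{1/2}.$$
Hence $\lambda(r/8)^\mu\le Cr^\alpha\lambda(r)^{1/2}$. A bound $\lambda(r)=O(r^\beta)$ therefore improves to the same bound with exponent $(\alpha+\beta/2)/\mu$. Starting from $\beta=0$, these exponents increase to $\alpha/(2m-1)$. Since $\alpha<1$ is arbitrary, (b) follows.

\medskip
(c) By (C), outside a set of the stated size some profile $u_0$ is invariant along an $(n-3)$-dimensional subspace $V$ of $\Pi$. For $n=3$ this is no restriction. Being a conical subgraph, $K(u_0)$ is then the product of $V$ with a plane sector. The two sides of a sector lie in a closed half-plane, so Theorem~\ref{thm:cone} applies.
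\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y\in F(u)$. In both cases, near $y$ and in suitable coordinates, $\Lambda(u)$ is the subgraph of a concave or convex function $f$. In particular $K(u)=\Lambda(u)$ there. At every point of the graph, a supporting hyperplane provides a touching ball, from outside in case (1) and from inside in case (2). By Theorem~\ref{thm:lip}(a), $f$ is differentiable everywhere, and a differentiable convex or concave function is $C^1$. The remaining statements are Theorems~\ref{thm:unique} and~\ref{thm:lip}(b).
\end{proof}

Two examples mark the limits of Theorem~\ref{thm:main}. It fails for $C^\infty$ obstacles. Given a cube $K\subset\Pi$, choose smooth functions $\sigma,g\ge0$ on $\Pi$, with $\sigma$ positive exactly in the interior of $K$ and $g$ zero exactly on $K$. The single layer potential $w$ of $\sigma$ solves the problem with obstacle $w|_\Pi-g$, and its contact set is $K$. It also fails for the classical obstacle problem, even with analytic data. The function $(x_1^+x_2^+)^2$ solves $\Delta u=2|x|^2\chi_{\{u>0\}}$ in the plane, and its positivity set is a quadrant.

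\end{document}
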